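\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}[1]{\vskip+0.5cm{\bf #1}\vskip+0.3cm}
\newcommand{\stat}[2]{\vskip+0.3cm{\bf #1}\,{\it #2}\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf On primitive lattice points in progressions}
\centerline{\bf and in inhomogeneous approximation}
\end{Large}
\vskip+1cm

\sect{1. Introduction.}

Write $L(x)=\log x/\log\log x$. In 1958 Erd\H{o}s \cite{E} estimated the gaps between the primitive points of $\Z^2$ from both sides.

\stat{Theorem A.}{There is $c>0$ such that for arbitrarily large $X$ some square of side $cL(X)^{1/2}$ in $[1,X]^2$ contains no primitive point.}

\stat{Theorem B.}{There is $C$ such that for large $X$ every square of side $CL(X)$ in $[1,X]^2$ contains a primitive point.}

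From the second theorem Chalk and Erd\H{o}s \cite{CE} derived a coprime version of Minkowski's inhomogeneous theorem.

\stat{Theorem C.}{For every irrational $\alpha$ and every real $\eta$, infinitely many coprime pairs $(q,r)$, $q>0$, satisfy $q\,|q\alpha-\eta-r|\ll L(q)^2$.}

Jitomirskaya and Liu \cite{JL} showed that the right-hand side cannot be replaced by an absolute constant. Moshchevitin \cite{M} joined their method to the construction behind Theorem A and obtained a growing lower bound.

\stat{Theorem D.}{There exist an irrational $\alpha$ and a real $\eta$ such that $q\,|q\alpha-\eta-r|\gg\sqrt{\log q}/\log\log q$ for all coprime pairs with $q>100$.}

In both problems the upper and lower bounds differ by a power of the logarithm. Closing the first gap is Problem 4 in Laurent's survey \cite{La}. For systems of linear forms, the results on primitive solutions that we know of hold for almost all matrices or for almost all targets \cite{DLN,AR,Wg}.

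Here we determine the exact order, for every target, for systems of $n$ linear forms in $m$ variables with
\begin{equation}\label{dim}
mn>m+n .
\end{equation}
This means all $m,n\ge2$ except $m=n=2$. Let $|\cdot|$ be the sup-norm and $\|\cdot\|$ the distance to the nearest integer vector. A real $n\times m$ matrix $\Theta$ is {\it non-singular} if, for some $c>0$ and arbitrarily large $Q$, one has $\|\Theta q\|\ge cQ^{-m/n}$ whenever $q\in\Z^m$, $0<|q|\le Q$. By a theorem of Khintchine (see \cite[Ch. V]{C1}), these are exactly the matrices for which $\liminf|q|^m\|\Theta q-\eta\|^n$ is finite for all $\eta\in\R^n$. We prove that for every non-singular $\Theta$ and every $\eta$
$$
\liminf_{q\ {\rm primitive},\ |q|\to\infty}\ \left(\frac{\log\log|q|}{\log|q|}\right)^{\frac{m+n}{m}}|q|^m\,\|\Theta q-\eta\|^n<\infty ,
$$
and that for some non-singular $\Theta$ and some $\eta$ this lower limit is positive.

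The upper bound comes from a sharp form of Theorem B for generalized arithmetic progressions. In the plane it says that a non-degenerate progression of rank at least $5$ contains a primitive point as soon as its side exceeds $CL(X)^{1/2}$. So in this setting the exponent $1/2$ of Theorem A is the true one. We do not close the gaps in the two original problems, which lie outside the range (\ref{dim}).

The task is to control large prime divisors, as in Ekedahl's sieve \cite{Ek}, but in a box of logarithmic size. Erd\H{o}s counts prime factors along one line at a time. We use instead an interpolation determinant built from the whole progression, and a zero estimate shows that it does not vanish. The lower bound follows the scheme of \cite{JL,M}, with continued fractions replaced by an algorithm of Jacobi--Perron type.

Sections 2 and 3 contain the sieve. In Sections 4 and 5 we build the extremal $\Theta$ and $\eta$. Theorems 1--3 are stated precisely and proved in Section 6. Throughout, $m\ge2$, $n\ge1$ and $d=m+n$. Implied constants depend only on the dimensions unless we say otherwise.

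\sect{2. Lattices and a sieve lemma.}

Let $F$ be a norm on $\R^d$ and put $B_k=\{b\in\Z^d: F(b)\le k\}$. For a sublattice $\Gamma\subset\Z^d$ of any rank, with successive minima $\lambda_i$, it is well known (see \cite{He}) that
\begin{equation}\label{count}
N_\Gamma(k):=|\Gamma\cap B_k|\asymp\prod_i\max(1,k/\lambda_i).
\end{equation}
If $f$ is a homomorphism from $\Gamma$ to an abelian group, then
\begin{equation}\label{image}
|f(\Gamma\cap B_k)|\asymp N_\Gamma(k)/N_{\ker f}(k).
\end{equation}
Indeed, each of these values has at most $N_{\ker f}(2k)$ preimages in $B_k$ and at least $N_{\ker f}(k)$ preimages in $B_{2k}$. Hence the quantities (\ref{count}), (\ref{image}) change by a bounded factor when $k$ is doubled. We call this the {\it doubling property}.

For a finite set $S\subset\Z^s$ and a subspace $H$, let $|S/H|$ be the number of cosets of $H$ that meet $S$. Let $sS$ be the $s$-fold sumset. Define
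$$
\delta(S)=\min_H|S/H|^{1/{\rm codim}\,H},
$$
where $H$ runs over the subspaces of $\mathbb{Q}^s$ other than $\mathbb{Q}^s$. We need Philippon's zero estimate \cite{Ph} for the additive group (see also \cite[Theorem 5.1]{Wa}).

\stat{Theorem E.}{Let $0\in S$. If a non-zero polynomial of degree at most $D$, $D\ge1$, vanishes on $sS$, then $|S/H|\le D^{{\rm codim}\,H}$ for some subspace $H\ne\mathbb{C}^s$ of $\mathbb{C}^s$.}

Replacing $H$ by the rational span of $H\cap\Z^s$, we see that in this situation $\delta(S)\le D$.

The next lemma is a multidimensional version of Gallagher's larger sieve \cite{G}. Its proof is the simplest case of the determinant method of Heath-Brown \cite{HB} and Salberger \cite{Sa}. For related sieves see \cite{HV,Wl}.

\stat{Lemma 1.}{Let $0\in S\subset\Z^s\cap[-Y,Y]^s$, $Y\ge2$, and $1\le M\le\delta(S)$. Then the primes $p$ with $|sS \bmod p|\le M^s/(2\,s!)$ satisfy $\sum\log p\ll M\log Y$.}

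Proof. For $M=1$ there are no such primes. Otherwise put $D=\lceil M\rceil-1$. There are $N=\binom{D+s}{s}\ge M^s/s!$ monomials of degree at most $D$. Since $D<\delta(S)$, Theorem E provides $N$ points of $sS$ at which the matrix of values of these monomials has a determinant $\Delta\neq0$. Clearly $|\Delta|\le N!\,(sY)^{DN}$.

Modulo each of our primes this matrix has at most $N/2$ different rows, so $p^{\lceil N/2\rceil}$ divides $\Delta$. Taking logarithms we get the lemma. $\Box$

\vskip+0.3cm
Suppose that the minimum in $\delta(S)$ is attained at $H$, of codimension $c$. We may and shall take $H$ to be spanned by differences of points of $S$. Then $H$ is the kernel of an integer $c\times s$ matrix $\varphi$ with entries $Y^{O(1)}$, and
\begin{equation}\label{quot}
\delta(\varphi S)=|\varphi S|^{1/c}=\delta(S),
\end{equation}
because the subspaces of $\mathbb{Q}^c$ correspond to the subspaces containing $H$.

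\sect{3. Prime divisors of lattice points.}

In this section the unit ball of $F$ contains a basis of $\Z^d$, so $|B_k|\asymp k^d|B_1|$ for $k\ge1$. We are given a surjective linear map $\pi:\Z^d\to\Z^m$, a point $z\in\Z^m$, an integer $K$ and a number $X\ge16$ with
$$
2\le K\le X,\qquad |z|\le X,\qquad |\pi b|\le XF(b)\ \text{ for all } b.
$$
We impose two conditions of non-degeneracy:
\begin{itemize}
\item[(P)] $\pi b\ne0$ for all non-zero $b\in B_K$;
\item[(W)] $\max\{|a\cdot\pi x|: x\in\R^d,\ F(x)\le1\}>K$ for all non-zero $a\in\Z^m$.
\end{itemize}

\stat{Proposition.}{Assume (\ref{dim}). For $P\ge2$, the proportion of $b\in B_K$ such that $z+\pi b$ is divisible by a prime $p>P$ is
\begin{equation}\label{tail}
\ll\frac1P+\frac{\log K}{K}+\frac{L(X)}{K^m}.
\end{equation}
The proportion of $b\in B_K$ such that $z+\pi b$ is primitive equals
\begin{equation}\label{dens}
\frac1{\zeta(m)}+O\left(\frac1{\log K}+\frac{L(X)}{K^m}\right).
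\end{equation}}

Write $L=L(X)$. We may assume that $K^m\ge L$, and then $\log K\gg\log\log X$. So a set of primes $p>K$ with $\sum\log p\ll M\log X$ has $O(ML)$ elements. Put
$$
A_k=\pi(B_k),\qquad \nu_p(k)=|A_k\bmod p|.
$$

\stat{Lemma 2.}{Let $1\le k\le K$. Then $|A_k|\asymp|B_k|\gg k^d$, and $|A_k/H|\gg k^{c+1}$ for every subspace $H\subset\mathbb{Q}^m$ of codimension $c\ge1$.}

Proof. The first claim follows from (P) and (\ref{image}). The lattice $U=\pi^{-1}(H)\subset\Z^d$ has rank $d-c$. If $U\cap B_k$ has smaller rank, then $N_U(k)\ll k^{d-c-1}|B_1|$, and (\ref{image}) gives the second claim.

Suppose that $U\cap B_k$ has rank $d-c$, and give $\Z^d/U$ the quotient norm. Its dual lattice consists of forms $a\cdot\pi$, so by (W) all dual minima exceed $K$. By Mahler's transference theorem \cite[Ch. VIII]{C2} the first minimum of $\Z^d/U$ is $O(1/K)$. Its other minima are at most $1$. Thus it has $\gg k^cK$ points of norm at most $k$. Each of them lifts to $B_{dk}$, since $U\cap B_k$ spans $U\otimes\R$. It remains to use the doubling property. $\Box$

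\vskip+0.3cm
First we bound the number of primes which can occur at all.

\stat{Lemma 3.}{There is a subspace $H_0\neq\mathbb{Q}^m$ such that only $O(\delta(A_K)L)$ primes $p>K$ divide a point of $(z+A_K)\setminus H_0$.}

Proof. Let $S_t=\{jz+\pi b: j\in\Z,\ |j|\le t,\ b\in B_{tK}\}$. This is the image of a ball in $\Z^{d+1}$, so it has the doubling property. Take a large integer $J=J(d)$ and put $M=\delta(S_J)$. Then $M\ll\delta(A_K)$. Let $H_0,c,\varphi$ correspond to $S_J$ as in (\ref{quot}).

Suppose that $p$ divides $v\in S_1\setminus H_0$. For $x\in\varphi S_{cJ}$, the points $x+i\varphi v$, $0\le i<J$, are distinct, congruent modulo $p$, and lie in $\varphi S_{(c+1)J}$. Hence
$$
|c(\varphi S_J)\bmod p|\le|\varphi S_{(c+1)J}|/J\le C M^c/J,
$$
where $C$ does not depend on $J$. For $J\ge2C\,m!$ we can apply Lemma 1 to $\varphi S_J$. $\Box$

\vskip+0.3cm
Next we bound the share of each prime. Let $\Lambda_p$ be the kernel of $\pi$ modulo $p$. By (\ref{image}), $\nu_p(k)\asymp|B_k|/N_{\Lambda_p}(k)$. The solutions of $p\mid z+\pi b$ form a coset of $\Lambda_p$, so their proportion in $B_K$ is $O(1/\nu_p(K))$.

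Call $p$ {\it regular} if $\Lambda_p\cap B_K$ has rank at most $n$. A regular prime exceeds $K$, because $p\Z^d\subset\Lambda_p$. By (\ref{count}) it satisfies
\begin{equation}\label{reg}
\nu_p(K)\gg(K/k)^m\nu_p(k),\qquad 1\le k\le K.
\end{equation}
All other primes satisfy
\begin{equation}\label{irr}
\nu_p(K)\gg p\min(p,K).
\end{equation}
Indeed, $\nu_p(p)\gg\nu_p(dp)=p^m$, which settles the case $p\le K$. If $p>K$, then $N_{\Lambda_p}(p)\gg(p/K)^{n+1}N_{\Lambda_p}(K)$, and so $\nu_p(K)\gg(K/p)^{m-1}p^m\ge Kp$.

The main point is that few regular primes have $\nu_p(K)$ close to $K^m$. Put
$$
\gamma=\min\left(\frac{mn}{d},\ \frac m{m-1},\ 1+\frac nd-\frac1m\right).
$$
Condition (\ref{dim}) says precisely that $\gamma>1$.

\stat{Lemma 4.}{Let $1\le M\le\delta(A_K)$. All but $O(ML)$ regular primes satisfy
\begin{equation}\label{good}
\nu_p(K)\gg K^m\min(p,M^\gamma).
\end{equation}
For bounded $M$ there are no exceptions.}

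Proof. For bounded $M$ use (\ref{reg}) with $k=1$. So let $M$ be large, and let $k\le K$ be the least positive integer with $\delta(A_k)\ge M$. By Lemma 1 and doubling, $\nu_p(k)\gg M^m$ with $O(ML)$ exceptions. For the remaining primes (\ref{reg}) gives
\begin{equation}\label{first}
\nu_p(K)\gg K^m(M/k)^m.
\end{equation}
This is enough if $k=1$. Otherwise $\delta(A_k)\ll\delta(A_{k-1})<M$. Let $H,c,\varphi$ correspond to $A_k$ as in (\ref{quot}), so that $|A_k/H|\asymp M^c$. There are three cases.

\vskip+0.2cm
{\bf Case $1^0$}: $c=m$. Lemma 2 gives $k^d\ll M^m$, so $(M/k)^m\gg M^{mn/d}$.

\vskip+0.2cm
{\bf Case $2^0$}: $c\le m-2$. Lemma 2 gives $k^{c+1}\ll M^c$, so $(M/k)^m\gg M^{m/(m-1)}$.

\vskip+0.2cm
{\bf Case $3^0$}: $c=m-1$. Now $H$ is a line, and Lemma 2 gives only
\begin{equation}\label{kM}
k^m\ll M^{m-1}.
\end{equation}
We improve on (\ref{first}) by looking inside $H$. Let $U=\pi^{-1}(H)$ and $V_t=\pi(U\cap B_t)$. By (P) and (\ref{image}) we have $|V_t|\asymp N_U(t)$ for $t\le k$, and $|V_k|\asymp|B_k|M^{1-m}$. Since $|B_k|\ge|A_k|\ge M^m$, we have $|V_k|\gg M$. By doubling, one of the numbers $t=k,k/2,k/4,\dots$ satisfies $|V_t|\asymp M$. For this $t$,
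$$
k^dM^{1-m}\ll|V_k|\ll(k/t)^dM,\qquad\text{whence}\qquad t\ll M^{m/d}.
$$

The set $V_t-V_t\subset V_{2t}$ has $O(M)$ elements. So, apart from $O(ML)$ primes, reduction modulo $p$ maps $V_t$ injectively into a line of $\mathbb{F}_p^m$. The set $V_k$ contains the $(k/t)$-fold sumset of $V_t$, and the Cauchy--Davenport theorem gives
$$
|V_k\bmod p|\gg\min(p,Mk/t)\gg\min(p,kM^{n/d}).
$$
By Lemma 1 applied to $\varphi A_k$, we also have $|\varphi A_k\bmod p|\gg M^{m-1}$ with $O(ML)$ exceptions. Since $\varphi$ vanishes on $V_k$, the number $\nu_p(2k)$ is at least the product of these two cardinalities. Now (\ref{reg}) and (\ref{kM}) give
$$
\nu_p(K)\gg K^mk^{-m}M^{m-1}\min(p,kM^{n/d})\gg K^m\min(p,M^{1-1/m+n/d}).\qquad\Box
$$

\vskip+0.3cm
Proof of the Proposition. By Lemma 2, the proportion of $b\in B_K$ with $z+\pi b\in H_0$ is $O(K^{-2})$. We discard them. The remaining vectors $z+\pi b$ are non-zero, so their prime divisors are at most $X^3$. By (\ref{irr}), the primes $p>P$ which are not regular contribute
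$$
\ll\sum_{P<p\le X^3}\left(\frac1{p^2}+\frac1{Kp}\right)\ll\frac1P+\frac{\log K}K .
$$

To each regular prime which occurs, assign the largest $M\in\{1,2,4,\dots\}$ with $M\le\delta(A_K)$ for which (\ref{good}) holds. A given $M$ is assigned to $O(ML)$ primes. This follows from Lemma 4 for $2M$ if $2M\le\delta(A_K)$, and from Lemma 3 otherwise. As $\gamma>1$, the regular primes contribute
\begin{equation}\label{sum}
\ll\sum_{p\le X^3}\frac1{K^mp}+\frac L{K^m}\sum_{M=1,2,4,\dots}M^{1-\gamma}\ll\frac{\log K}K+\frac L{K^m}.
\end{equation}
This proves (\ref{tail}).

For (\ref{dens}) we may assume $K$ large. Take $P=\frac14\log K$, so that $W=\prod_{p\le P}p\le\sqrt K$. The lattice $W\Z^d$ has a fundamental cell of $F$-diameter at most $dW$. Hence every class modulo $W$ contains the proportion $W^{-d}(1+O(W/K))$ of $B_K$. Since $\pi$ is surjective, the proportion of points with no prime divisor $p\le P$ is $\prod_{p\le P}(1-p^{-m})+O(K^{-1/2})$. Together with (\ref{tail}) this gives (\ref{dens}). $\Box$

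\sect{4. Linear forms and the matrix $\Theta$.}

In Sections 4 and 5 condition (\ref{dim}) is not needed. We work with integer linear forms $\ell(q,r)=a(\ell)\cdot q+x(\ell)\cdot r$ in the variables $q\in\Z^m$, $r\in\Z^n$. Given $\Theta$, put $y(\ell)=a(\ell)+x(\ell)\Theta$. Then for every $\eta$
\begin{equation}\label{id}
\ell(q,r)+x(\ell)\cdot\eta=y(\ell)\cdot q-x(\ell)\cdot(\Theta q-r-\eta).
\end{equation}

We start from the basis $(\ell_1,\dots,\ell_d)=(r_1,\dots,r_n,q_1,\dots,q_m)$. A {\it move} with integer parameters $t_1,\dots,t_n$ replaces the current basis by the basis
$$
\ell_i'=t_i\ell_i-\ell_{i+1}\ \ (i\le n),\qquad \ell_i'=\ell_{i+1}\ \ (n<i<d),\qquad \ell_d'=\ell_1 .
$$
Fix a large constant $T=T(d)$ and put
$$
T_j=T^{2^j},\qquad Q_j=(T_0\cdots T_{j-1})^n,\qquad R_j=(T_0\cdots T_{j-1})^m .
$$
{\it Round} $j$, for $j=0,1,2,\dots$, consists of $m$ moves with all parameters in $[T_j,T_j+\sqrt{T_j}]$. Let $\ell^{(j)}_i$ be the basis at the start of round $j$. Note that $\ell^{(j+1)}_{n+i}$ is the form which stands first just before the $i$-th move of round $j$. In particular $\ell^{(j+1)}_{n+1}=\ell_1^{(j)}$.

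At any stage, let $\mathcal X$ be the matrix with rows $x(\ell_1),\dots,x(\ell_n)$, and let $R$ be the product of the numbers $T_j$ over all moves made so far. We claim that
\begin{equation}\label{X}
\mathcal X=R\,(I+O(T^{-1/2})),\qquad |x(\ell_i)|\le2R\quad(1\le i\le d).
\end{equation}
This follows by induction: a move of round $j$ changes $\mathcal X/R$ by $O(T_j^{-1/2})$, and these errors add up to $O(T^{-1/2})$.

\stat{Lemma 5.}{For any choice of the parameters there is a non-singular $\Theta$ such that for all $j\ge1$
\begin{equation}\label{size}
\begin{aligned}
|y(\ell^{(j)}_i)|&\ll(T_jQ_j)^{-1},& |x(\ell^{(j)}_i)|&\ll R_j &&(i\le n),\\
|y(\ell^{(j)}_i)|&\ll Q_j^{-1},& |x(\ell^{(j)}_i)|&\ll R_j/T_{j-1} &&(i>n).
\end{aligned}
\end{equation}}

Proof. The bounds for $x$ follow from (\ref{X}). Fix $J$. By (\ref{X}) there is a matrix $\Theta_J$ for which $y(\ell_i^{(J)})=0$ for all $i\le n$. For this matrix, let $Z_j$ have the rows $y(\ell_i^{(j)})$, $i\le n$, and let $Y_j$ have the rows $y(\ell_i^{(j)})$, $i>n$. We show by downward induction on $j<J$ that
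\begin{equation}\label{back}
Y_j=T_j^n\,(I+O(T_j^{-1/2}))\,Y_{j+1},\qquad Z_j=O(T_j^{-1})\,Y_j ,
\end{equation}
where $O(\cdot)$ stands for a matrix with entries of the indicated size.

We undo the moves of round $j$ and express all vectors $y(\ell)$ through the rows of $Y_{j+1}$. The inverse of a move is given by
$$
\ell_{i+1}=t_1\cdots t_i\,\ell_d'-\sum_{k\le i}t_{k+1}\cdots t_i\,\ell_k'\ \ (0\le i\le n),\qquad \ell_{i+1}=\ell_i'\ \ (n<i<d).
$$
In these $m$ steps the coefficient vector $e$ of $y(\ell'_d)$ runs through the unit vectors $e_m,\dots,e_1$. Suppose that the coefficients of $y(\ell_k')$ are $O(T_j^{k-1})$ for $k\le n$; at the first step this is true by the induction hypothesis. Then the coefficient vector of $y(\ell_{i+1})$ is $T_j^i(e+O(T_j^{-1/2}))$ for $0\le i\le n$. So the supposition persists, and after $m$ steps we obtain (\ref{back}).

As $Y_0=I$, from (\ref{back}) we get the bounds (\ref{size}) for $j<J$. Also $\Theta_J=Z_0$ is bounded. So any limit point $\Theta$ of the sequence $\Theta_J$ satisfies (\ref{size}).

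Finally, a non-zero integer point $(q,r)$ is not annihilated by all the forms $\ell_i^{(j)}$. Hence (\ref{id}) with $\eta=0$ gives $1\ll|q|/Q_j+R_j|\Theta q-r|$. Since $R_j=Q_j^{m/n}$, the matrix $\Theta$ is non-singular. $\Box$

\stat{Lemma 6.}{There is $h=h(m,n)\ge2$ such that, for every prime $p$, every element of ${\rm SL}_d(\mathbb{F}_p)$ is the product of $hm$ moves with suitable parameters modulo $p$.}

Proof. The move $\sigma$ with zero parameters is a signed cyclic permutation, and $\sigma^{2d}=I$. If only $t_1$ is non-zero, the move is $\sigma$ preceded by the transvection $\ell_2\mapsto\ell_2-t_1\ell_1$. So $2d$ moves can produce any transvection $\ell_{i+1}\mapsto\ell_{i+1}+t\ell_i$, with indices modulo $d$. As $d\ge3$, iterated commutators of these give all elementary transvections. Every element of ${\rm SL}_d(\mathbb{F}_p)$ is a product of $O(1)$ elementary transvections, and we pad the product with powers of $\sigma^{2d}$. $\Box$

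\sect{5. Congruences and the vector $\eta$.}

Put $K_j=\kappa L(T_j)^{1/m}$, where the small constant $\kappa$ will be fixed below. For a point $(q,r)$ and a given $j$, consider the integers
$$
\omega_i=\ell_i^{(j)}(q,r)+\lfloor x(\ell_i^{(j)})\cdot\eta\rfloor ,\qquad 1\le i\le d.
$$

\stat{Lemma 7.}{There are a constant $c_0>0$ and, for large $j$, sets $\Omega_j^+,\Omega_j^-\subset\Z^m$ of cardinality $O(K_j^m)$, independent of the parameters and of $\eta$, with the following property. If $\|x(\ell_1^{(j)})\cdot\eta\|\ge1/4$ and
\begin{equation}\label{sol}
c_0Q_j\le|q|<c_0Q_{j+1},\qquad |q|^m|\Theta q-r-\eta|^n\le K_j^d,
\end{equation}
then $(\omega_1,\dots,\omega_m)\in\Omega_j^+$ or $(\omega_{n+1},\dots,\omega_d)\in\Omega_j^-$.}

Proof. Put $u=|q|/Q_j$ and $v=R_j|\Theta q-r-\eta|$. Then $u\ge c_0$ and $u^mv^n\le K_j^d$. Apply (\ref{id}) and (\ref{size}) to the form $\ell_1^{(j)}=\ell_{n+1}^{(j+1)}$. We get $1\ll c_0+v$, so $v\ge c_0$ if $c_0$ is small enough. Thus $u,v\ll K_j^d$, and for large $j$ both are smaller than $T_{j-1}$. Now (\ref{id}) and (\ref{size}) give
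$$
|\omega_i|\ll v\quad(i\le n),\qquad|\omega_i|\ll u\quad(i>n).
$$

If $u\le K_j$, then $(\omega_{n+1},\dots,\omega_d)$ lies in a fixed cube of side $O(K_j)$, which we call $\Omega_j^-$.

Otherwise $v\le K_j$. If $n\ge m$, then $(\omega_1,\dots,\omega_m)$ lies in such a cube. If $n<m$, we split the range of $v$ dyadically. The number of possible vectors $(\omega_1,\dots,\omega_m)$ is then
$$
\ll\sum_v v^n\,(K_j^dv^{-n})^{(m-n)/m}=K_j^{(m^2-n^2)/m}\sum_v v^{n^2/m}\ll K_j^m .
$$
In both cases these vectors form the set $\Omega_j^+$. $\Box$

\vskip+0.3cm
Let $p_1<p_2<\dots$ be the primes, and let $j_0$ be large. For $j\ge j_0$ take the first $|\Omega_j^+|+|\Omega_j^-|$ primes $p_i$ with $i\equiv j\pmod h$. Attach them bijectively to the points of the disjoint union of $\Omega_j^+$ and $\Omega_j^-$, and let $\Pi_j$ be their product. For $j<j_0$ put $\Pi_j=1$. Any $h$ consecutive numbers $\Pi_j$ are pairwise coprime, and
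$$
\log\Pi_j\ll K_j^m\log K_j\ll\kappa^m\log T_j\qquad(j\ge j_0).
$$
We fix $\kappa$ so small that
\begin{equation}\label{room}
\Pi_j\Pi_{j+1}\cdots\Pi_{j+h}\le\sqrt{T_{j-1}}\qquad(j\ge1).
\end{equation}

For the prime $p$ attached to a point $w=(w_1,\dots,w_m)$ of $\Omega^\pm_j$ we require
\begin{equation}\label{cong}
\ell^{(j)}_{s+i}\equiv q_i,\qquad \lfloor x(\ell^{(j)}_{s+i})\cdot\eta\rfloor\equiv w_i\pmod p,\qquad 1\le i\le m,
\end{equation}
where $s=0$ for $\Omega_j^+$ and $s=n$ for $\Omega_j^-$. The first congruence is an identity between linear forms.

We obtain the first congruence from Lemma 6, by prescribing modulo $p$ the parameters of rounds $j-h,\dots,j-1$. The determinant is no obstacle, since only $m<d$ forms are specified. Thus the parameters of round $j$ are prescribed modulo $\Pi_{j+1}\cdots\Pi_{j+h}$, and by (\ref{room}) they can be found in the permitted interval. This determines all the moves, and Lemma 5 gives $\Theta$.

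We define $\eta$ by nested parallelepipeds. Before each move we impose a condition
\begin{equation}\label{nest}
\mathcal X\eta\in g+[1/4,3/4]^n,\qquad g\in\Z^n ,
\end{equation}
where $\mathcal X$ is the current matrix. The second congruence in (\ref{cong}) prescribes some coordinates of these vectors $g$. For $s+i\le n$ it concerns the start of round $j$. For $s+i>n$ it concerns the first coordinate of $g$ before one of the moves of round $j-1$. So during round $j$ the vector $g$ only has to lie in a given class modulo $\Pi_j\Pi_{j+1}$.

In round $0$ there are no congruences. In round $j\ge1$, by (\ref{X}), the current matrix $\mathcal X$ maps the preceding parallelepiped onto a set containing a cube of side $T_{j-1}/4$. By (\ref{room}) this cube contains a set (\ref{nest}) with $g$ in the required class. The common point $\eta$ of all the parallelepipeds satisfies (\ref{cong}), and $\|x(\ell_1^{(j)})\cdot\eta\|\ge1/4$ for all $j$.

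\sect{6. The main results.}

\stat{Theorem 1.}{Assume (\ref{dim}). There is $C=C(m,n)$ with the following property. Let $\Theta$ be any real $n\times m$ matrix and let $Q\ge Q_*(m,n)$. Suppose that the points $\Theta q$, $q\in\Z^m$, $|q|\le Q$, are $\varepsilon$-dense modulo $\Z^n$. Put $K=CL(Q)^{1/m}$. Then for every $\eta\in\R^n$ there is a primitive $q\in\Z^m$ with
$$
Q\le|q|\le KQ,\qquad\|\Theta q-\eta\|\le K\varepsilon .
$$}

\stat{Theorem 2.}{Assume (\ref{dim}).

{\rm (i)} For every non-singular $\Theta$ there is $C(\Theta)$ such that, for every $\eta\in\R^n$, infinitely many primitive $q\in\Z^m$ satisfy
$$
|q|^m\,\|\Theta q-\eta\|^n\le C(\Theta)\,L(|q|)^{(m+n)/m}.
$$

{\rm (ii)} There exist a non-singular $\Theta$, a vector $\eta$ and $c>0$ such that all primitive $q\in\Z^m$ with large $|q|$ satisfy
$$
|q|^m\,\|\Theta q-\eta\|^n\ge c\,L(|q|)^{(m+n)/m}.
$$}

Now let $w_1,\dots,w_d$ generate $\Z^m$, let $z\in\Z^m$, and let $K\ge2$ be an integer. We call the progression
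$$
\mathcal A=\{z+b_1w_1+\dots+b_dw_d:\ b_i\in\Z,\ |b_i|\le K\}
$$
{\it non-degenerate} if its $(2K+1)^d$ points are distinct and $\sum_i|a\cdot w_i|>K$ for all non-zero $a\in\Z^m$. The second condition says that the lattice width of $\mathcal A$ exceeds $2K^2$.

\stat{Theorem 3.}{Assume (\ref{dim}) with $n=d-m$; for $m=2$ this means $d\ge5$. The proportion of primitive points in a non-degenerate progression $\mathcal A\subset[-X,X]^m$, $X\ge16$, is given by (\ref{dens}). In particular, $\mathcal A$ contains a primitive point if $K\ge C(d)L(X)^{1/m}$. On the other hand, for every $K$ there is a non-degenerate progression without primitive points for which $K\gg L(X)^{1/m}$.}

{\bf Remark 1.} Part (i) of Theorem 2 is deduced from Theorem 1. So by part (ii) the order of $K$ in Theorem 1 cannot be lowered.

\vskip+0.3cm
{\bf Remark 2.} Part (ii) holds for all $m\ge2$, $n\ge1$. For the dimensions excluded by (\ref{dim}) our upper bound is weaker. By (\ref{first}), the primes in Lemma 4 also satisfy $\nu_p(K)\gg M^m$. Using this in (\ref{sum}) for $M>K^{d/m}$, one gets Theorem 1 with $K=C\sqrt{\log Q}$ for $m=n=2$, and with $K=CL(Q)^{m/(m^2-1)}$ for $n=1$.

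\vskip+0.3cm
Proof of Theorem 1. On $\R^m\times\R^n$ consider the norm
$$
F(q,r)=\frac1{2d}\max\left(\frac{|q|}Q,\ \frac{|\Theta q-r|}\varepsilon\right),
$$
and let $\pi(q,r)=q$. By the density assumption, every real point is within $F$-distance $1/d$ of $\Z^d$. Hence the last minimum of $\Z^d$ is at most $2/d$, and the unit ball contains a basis.

Put $K_*=\lceil C_1L(Q)^{1/m}\rceil$ with a large constant $C_1$. If $2dK_*\varepsilon\ge1$, then for large $C$ the inequality $\|\Theta q-\eta\|\le K\varepsilon$ holds for all $q$, and there is nothing to prove. Otherwise $F(0,r)>K_*$ for every integer $r\ne0$, which is condition (P). Condition (W) holds because the maximum in it is at least $2dQ>K_*$.

By density there is $z\in\Z^m$ with $\|\Theta z-\eta\|\le\varepsilon$ whose norm differs from $(2dK_*+3)Q$ by at most $2Q$. We apply the Proposition with $K_*$ and $X=Q^2$. If $C_1$ is large, the proportion (\ref{dens}) is positive. So $q=z+\pi b$ is primitive for some $b\in B_{K_*}$. This vector satisfies $Q\le|q|\ll K_*Q$ and $\|\Theta q-\eta\|\ll K_*\varepsilon$. $\Box$

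\vskip+0.3cm
Proof of Theorem 2. (i) Here constants may depend on $\Theta$. Take a large $Q$ from the definition of non-singularity. For the norm $\max(|q|/Q,\,Q^{m/n}|\Theta q-r|)$, the unit ball has volume $2^d$ and the first minimum of $\Z^d$ is $\gg1$. By Minkowski's second theorem the last minimum is $O(1)$. So the points $\Theta q$ with $|q|\ll Q$ are $O(Q^{-m/n})$-dense. Theorem 1 gives a primitive $q$ with $|q|\ge Q$ and
$$
|q|^m\|\Theta q-\eta\|^n\ll K^{m+n}\ll L(|q|)^{(m+n)/m}.
$$

(ii) Take $\Theta$ and $\eta$ from Section 5. Suppose that $(q,r)$ satisfies (\ref{sol}) with a large $j$. By Lemma 7, for $s=0$ or $s=n$ the vector $(\omega_{s+1},\dots,\omega_{s+m})$ is a point $w$ of the corresponding set $\Omega_j^\pm$. Let $p$ be the prime attached to $w$. By (\ref{cong}),
$$
q_i\equiv\ell^{(j)}_{s+i}(q,r)=w_i-\lfloor x(\ell^{(j)}_{s+i})\cdot\eta\rfloor\equiv0\pmod p,\qquad1\le i\le m .
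$$
Thus $q$ is not primitive. Therefore every primitive $q$ with $c_0Q_j\le|q|<c_0Q_{j+1}$ satisfies $|q|^m\|\Theta q-\eta\|^n>K_j^d$. Since $Q_{j+1}\le T_j^{2n}$, we have $K_j^d\gg L(|q|)^{d/m}$. $\Box$

\vskip+0.3cm
Proof of Theorem 3. The first assertion is the Proposition for the sup-norm and $\pi b=\sum b_iw_i$.

For the example we use the construction of Erd\H{o}s. Attach the first $(2K+1)^m$ primes to the points $b\in\Z^m$ with $|b|\le K$, and let $\Pi$ be their product. By the Chinese Remainder Theorem there is $z$ with $|z|\le\Pi$ such that each $z+b$ is divisible by the prime attached to $b$. Let $w_1,\dots,w_m$ be the unit vectors and put
$$
w_{m+i}=\Pi^i\,(1,\Pi,\dots,\Pi^{m-1}),\qquad1\le i\le n .
$$
Each point of $\mathcal A$ is congruent modulo $\Pi$ to some $z+b$, so it is not primitive.

Since $\Pi>2K$, the first coordinate of a point determines $b_1,b_{m+1},\dots,b_d$, and the other coordinates then determine $b_2,\dots,b_m$. So the points are distinct. If $0<|a|\le K$, then $|a\cdot w_{m+1}|\ge\Pi>K$. If $|a|>K$, then $\sum_{i\le m}|a\cdot w_i|>K$. Thus $\mathcal A$ is non-degenerate. Finally $\log X\ll\log\Pi\ll K^m\log K$, and so $L(X)\ll K^m$. $\Box$

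\vskip+0.3cm
\end{document}
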